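\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title{Matchstick graphs, Worms and Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the edges of matchstick graphs by following their chains of
rhombic faces. For large $n$, the maximum number of edges on $n$ vertices
in a disc of radius $r$ is shown to be $(2-\Theta(1/r))n$. For
triangle-free matchstick graphs the maximum is $2n-c\sqrt n$ with
$6/7\le c\le\sqrt{10/7}+o(1)$, which rules out the value $c=\sqrt2$.
\end{abstract}

\section{Introduction}

A \emph{matchstick graph} is a finite plane graph whose edges are
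non-crossing segments of length one. These graphs were introduced by
Harborth~\cite{Har}. His conjecture that $n$ vertices carry at most
$3n-\sqrt{12n-3}$ edges was proved by Lavoll\'ee and Swanepoel~\cite{LS},
using Euler's formula together with the isoperimetric inequality. That
combination works because unit triangles have a fixed area. When triangles
are scarce, the faces of a dense graph are mostly rhombi. A rhombus can be
arbitrarily flat, so area no longer limits the number of faces.

Geh\'er, Pach, Swanepoel and T\'oth~\cite{GPST} studied two situations of
this kind.\footnote{The statements of \cite{GPST} are quoted from memory,
for comparison only. No proof below depends on them.}
In the first, the graph is confined to a disc of radius $r$. Let $e_r(n)$
be the largest number of edges of such a graph on $n$ vertices, and put
\[ \varepsilon(r)=2-\limsup_{n\to\infty} e_r(n)/n. \]
They proved that $\varepsilon(r)>0$. Their lower bound for $\varepsilon(r)$
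is exponentially small in $r^2$, whereas their examples give only
$\varepsilon(r)=O(1/r)$. Our main result, Theorem~\ref{thm:disc},
determines the order of magnitude: for all $r\ge1$,
\[ \frac1{8r+2}\le\varepsilon(r)\le\frac1{2r-1}. \]

In the second situation triangles are forbidden. Let $e(n)$ be the largest
number of edges of a triangle-free matchstick graph on $n$ vertices. The
bounds of \cite{GPST} are
\[ 2n-\sqrt2\,\sqrt n-O(1)\le e(n)\le 2n-\tfrac{\sqrt2}5\sqrt n. \]
The lower bound comes from rhombus tilings of centrally symmetric polygons,
and its constant $\sqrt2$ was conjectured to be the right one. We show that
it is not, and we improve the upper bound as well. By
Theorems~\ref{thm:upper} and~\ref{thm:lower},
\[ 2n-\sqrt{10/7}\,\sqrt n-O(1)\le e(n)\le 2n-\tfrac67\sqrt n. \]
This narrows the range for the constant from about $[0.28,1.42]$ to about
$[0.85,1.20]$. We do not determine its exact value.

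The tool comes from parallelogram tilings. Following opposite sides from
tile to tile produces a chain, which Conway called a worm~\cite{GS}.
Frettl\"oh and Harriss~\cite{FH} used worms to prove that a tiling by
finitely many parallelograms shows only finitely many orientations. Their
key observation is that a worm keeps its edge direction, so that two worms
can cross in one sense only. Chains of rhombi are also used in \cite{GPST}.
We make the one-way crossing quantitative. When the graph is swept, each
rhombus creates one inversion among the slopes of the current worms, and
inversions can be destroyed only where a worm ends. Counting inversions
during a sweep is familiar from the theory of $k$-sets~\cite{GP,AG}. What we
add is a weighting by projected length, which applies to an arbitrary plane
graph and can be averaged over all directions.

The rest of this section fixes the notation. Section~\ref{sec:proof} proves
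the Inversion Lemma~\ref{lem:inversion}, a few auxiliary lemmas, and then
the three theorems. Section~\ref{sec:remarks} collects a consequence and
the questions that remain.

Let $G$ have $n$ vertices, $m$ edges and $c$ components. Its \emph{deficit}
is $\Delta=2n-m$. Deleting a vertex of degree at most two does not increase
the deficit, and adding a vertex of degree two leaves it unchanged. The
\emph{length} $|f|$ of a face $f$ is the total length of its boundary
walks. Euler's formula and $\sum_f|f|=2m$ give
\begin{equation}\label{eq:euler}
n=1+c+\frac12\sum_f(|f|-2),\qquad
\Delta=2(1+c)+\frac12\sum_f(|f|-4),
\end{equation}
where the sums include the unbounded face.

The closure of a bounded face of length four is a rhombus, and we call it a
\emph{tile}. All other faces, including the unbounded one, are
\emph{defects}. We write $F$ for the number of tiles and $A$ for their
total area.

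{\bf Standing convention:} All graphs are matchstick graphs with at least
one vertex. They need not be connected unless this is stated.

\begin{definition}
A \emph{worm} is a maximal sequence of tiles $T_1,\dots,T_j$ together with
edges $s_0,\dots,s_j$, such that $s_{i-1}$ and $s_i$ are opposite sides of
$T_i$ and consecutive tiles are distinct. The edges $s_i$ are translates of
each other, and the lines through them are strictly ordered, so a worm
cannot close up. The edges $s_0$ and $s_j$ are its \emph{ends}. Thus an
edge is an end exactly when it has a tile on one side and a defect on the
other. An edge with tiles on both sides is \emph{shared}.
\end{definition}

\begin{definition}
For a unit vector $u$, the \emph{weight} $|s|_u$ of an edge $s$ is the
length of its orthogonal projection to the direction $u$. Put
\[ E(u)=\sum_{s\text{ an end}}|s|_u,\qquad
   X(u)=\sum_{T\text{ a tile}}|s_T|_u\,|s'_T|_u, \]
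where $s_T,s_T'$ are two adjacent sides of $T$. The mean of a function of
$u$ over the unit circle is denoted by $\avg$.
\end{definition}

\section{Proof of the Main Results}\label{sec:proof}

We first need an order in which to sweep the tiles. Say that $T$ is
\emph{below} $T'$ if some vertical line meets the interiors of both, and
meets $T$ lower down. Since two tiles are separated by a line, the choice
of the vertical line does not matter. The following fact is well known, see
Guibas and Yao~\cite{GY}.

\begin{lemma}\label{lem:order}
The tiles can be numbered $T_1,\dots,T_F$ so that $i<j$ whenever $T_i$ is
below $T_j$.
\end{lemma}

\begin{proof}
Otherwise the relation has a cycle. Take a shortest one; it has at least
three members. Let $T$ be a member whose rightmost point is furthest to the
left. A vertical line slightly to the left of this point meets the interior
of $T$ and those of its two neighbours in the cycle. Hence the predecessor
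of $T$ is below the successor of $T$. Omitting $T$ gives a shorter cycle.
\end{proof}

\begin{lemma}[Inversion Lemma]\label{lem:inversion}
Let $u$ be a unit vector perpendicular to no edge of $G$. Suppose that the
projections of all tiles to the direction $u$ lie in an interval of length
$w$. Then there is $L\in[0,w]$ such that
\[ 2X(u)\le L\,\big(E(u)-L\big). \]
\end{lemma}

Informally, each worm end pays for at most $w/2$ weighted crossings. This
holds however flat the tiles are and however long the worms are.

\begin{proof}
Let $u$ be horizontal. No edge is vertical, so each tile has two lower sides
and two upper sides. Read from left to right, the lower sides have slopes
$\sigma<\sigma'$ and the upper sides have slopes $\sigma',\sigma$. A shared
edge is an upper side of one tile, its \emph{lower tile}, and a lower side
of another, its \emph{upper tile}.

Number the tiles as in Lemma~\ref{lem:order}. Let $S_i$ be the set of shared
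edges whose lower tile has index at most $i$ and whose upper tile has index
greater than $i$. Then $S_0=S_F=\varnothing$. The shared lower sides of
$T_i$ belong to $S_{i-1}$, and its shared upper sides belong to $S_i$. We
can therefore pass from $S_{i-1}$ to $S_i$ as follows.
\begin{enumerate}
\item Insert, one at a time, those lower sides of $T_i$ that are ends.
\item Exchange the two lower sides of $T_i$ for the two upper sides.
\item Delete, one at a time, those upper sides of $T_i$ that are ends.
\end{enumerate}
During the whole process every end is inserted or deleted exactly once.

We claim that an edge $s\in S_{i-1}$ whose horizontal projection overlaps
that of $T_i$ in a nontrivial interval is a lower side of $T_i$. Let $T_j$
and $T_l$ be the lower and upper tile of $s$, so that $j<i\le l$. Take a
vertical line through the relative interior of $s$ and the interior of
$T_i$. It cuts $T_j$ and $T_l$ in two adjacent segments. If $i\ne l$, then
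$T_i$ is either below $T_j$ or above $T_l$, and both contradict the
numbering. This proves the claim.

By induction, the edges in the current set $S$ always have non-overlapping
projections. Hence they are ordered from left to right, and their total
weight is at most $w$. Define
\[ \Phi(S)=\frac12\sum_{\substack{s,s'\in S\\ s\text{ left of }s'}}
   |s|_u\,|s'|_u\,\sgn\big(\slope s-\slope s'\big). \]
In step (2) the two worms through $T_i$ change places. Each keeps its
weight and its slope, and by the claim each keeps its position relative to
all other edges of $S$. So $\Phi$ increases by exactly
$|s_{T_i}|_u|s'_{T_i}|_u$. These increases add up to $X(u)$.

Step (2) does not change the total weight of $S$. Let
$0=\ell_0,\ell_1,\dots,\ell_N=0$ be the successive values of the total
weight under the insertions and deletions, and let $L\le w$ be the largest
of them. The $j$th insertion or deletion concerns an edge of weight
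$|\ell_j-\ell_{j-1}|$, and the other edges present have total weight
$\min(\ell_{j-1},\ell_j)$. It changes $\Phi$ by at most half the product of
these two numbers. Since $\Phi$ vanishes at the start and at the finish,
\[ 2X(u)\le\sum_{j=1}^N|\ell_j-\ell_{j-1}|\min(\ell_{j-1},\ell_j)
   \le\int_0^L y\,\nu(y)\,dy, \]
where $\nu(y)$ is the number of $j$ for which $y$ lies between $\ell_{j-1}$
and $\ell_j$. We have $\int_0^L\nu=E(u)$. Also $\nu\ge2$ on $(0,L)$,
because the sequence rises from $0$ to $L$ and returns. Therefore
\[ \int_0^L y\,\nu(y)\,dy=L\,E(u)-\int_0^L(L-y)\,\nu(y)\,dy
   \le L\,E(u)-L^2. \qedhere \]
\end{proof}

The next lemma removes the weights by averaging over $u$. From now on let
$\lambda=1-2/\pi$.

\begin{lemma}[Averaging Lemma]\label{lem:average}
If the lines of two edges $s,s'$ make the angle $\varphi\in[0,\pi/2]$, then
\begin{equation}\label{eq:kernel}
\frac12-\frac\lambda2\sin\varphi\;\le\;\avg\big(|s|_u|s'|_u\big)
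\;\le\;\frac1\pi+\frac\lambda2\cos\varphi\;\le\;\frac12 .
\end{equation}
Consequently $F\le\avg(2X)+\lambda A$.
\end{lemma}

\begin{proof}
The mean in question equals
\[ \frac1\pi\int_0^\pi|\cos v\,\cos(v-\varphi)|\,dv
   =\frac1\pi\Big(\big(\tfrac\pi2-\varphi\big)\cos\varphi
   +\sin\varphi\Big). \]
The first inequality is therefore equivalent to
$1-\sin\varphi\le(1-2\varphi/\pi)\cos\varphi$. This follows from the
identity $1-\sin\varphi=\cos\varphi\,\tan(\pi/4-\varphi/2)$, valid for all
such $\varphi$, and from $\tan x\le4x/\pi$ on $[0,\pi/4]$.

As a function of $z=\cos\varphi$, the mean is
$(z\arcsin z+\sqrt{1-z^2})/\pi$. Its derivative is $(\arcsin z)/\pi$, so it
is convex on $[0,1]$. Its values at $0$ and $1$ are $1/\pi$ and $1/2$,
which gives the other two inequalities.

A tile with angle $\varphi$ has area $\sin\varphi$. Summing the first
inequality over all tiles gives the last assertion.
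\end{proof}

Thus flat tiles are paid for by worm ends, and the others by area. In the
disc we also need to know that short defects cannot be flat. Sharp
statements of this kind are in \cite{BKM}; a crude one is enough here.

\begin{lemma}\label{lem:odd}
A bounded face of length three has area $\sqrt3/4$. A bounded face of
length five has area at least $1/5$.
\end{lemma}

\begin{proof}
The face is enclosed by a cycle in its boundary. So its closure is either a
unit triangle or a simple pentagon with unit sides. Two diagonals cut such
a pentagon into triangles with sides $(1,1,x)$, $(x,y,1)$ and $(1,1,y)$.
If $x\in[\frac12,\frac32]$, then the first triangle has area
$\frac x4\sqrt{4-x^2}>\frac15$. The same applies to $y$. Otherwise the
inequalities $x+y\ge1$ and $|x-y|\le1$ force $x,y\in(\frac32,2]$. By
Heron's formula the middle triangle then has area
\[ \tfrac14\sqrt{\big((x+y)^2-1\big)\big(1-(x-y)^2\big)}
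   \ge\tfrac14\sqrt6 . \qedhere \]
\end{proof}

Both of our constructions start from a grid. Call a nonzero vector
$v=(v_1,v_2)$ \emph{steep} if $v_2>|v|/7$, and \emph{shallow} if $v_1>0$
and $|v_2|<|v|/7$. More generally, \emph{$\sigma$-steep} and
\emph{$\sigma$-shallow} are defined with a number $\sigma\in(0,1)$ in place
of $1/7$.

\begin{lemma}[Grid Lemma]\label{lem:grid}
Let $Z$ be a path of $\sigma$-steep unit steps with $j$ vertices. Let
$\Gamma$ be a path of $\sigma$-shallow unit steps with $k$ vertices,
starting at the origin. The translates of $Z$ by the vertices of $\Gamma$
and the translates of $\Gamma$ by the vertices of $Z$ form a matchstick
graph $Z+\Gamma$. It is isomorphic to the $j\times k$ grid, and its deficit
is $j+k$.
\end{lemma}

\begin{proof}
The $\sigma$-steep vectors and the $\sigma$-shallow vectors form two convex
cones. So, up to sign, every chord of $Z$ is $\sigma$-steep and every chord
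of $\Gamma$ is $\sigma$-shallow. No two such chords are parallel. Hence
$(z,\gamma)\mapsto z+\gamma$ is injective on the product of the two curves.
The grid has $jk$ vertices and $2jk-j-k$ edges.
\end{proof}

\begin{theorem}\label{thm:disc}
For all $r\ge1$ and all $n\ge1$,
\[ \Big(2-\frac1{2r-1}\Big)n-2r-1\;\le\;e_r(n)\;\le\;
   \Big(2-\frac1{8r+2}\Big)n+8r^2 . \]
\end{theorem}

\begin{proof}
Let $G$ lie in a disc of radius $r$. The Inversion Lemma gives
$2X(u)\le2r\,E(u)$ for all but finitely many $u$. Every end lies on the
boundary of a defect, and $\avg|s|_u=2/\pi<2/3$ for every edge. By
Lemma~\ref{lem:average},
\[ F\le\frac{4r}3\sum_{f\text{ a defect}}|f|+A . \]
Put $R=8r+2$. In \eqref{eq:euler} a tile contributes $1$ to $n$ and $0$ to
$\Delta$. Hence
\begin{equation}\label{eq:charge}
n-R\Delta\le(1+c)(1-2R)+A+\sum_{f\text{ a defect}}g(|f|),
\end{equation}
where
\[ g(l)=\frac{4r}3\,l+\frac{l-2}2-\frac R2(l-4)
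   =\Big(\frac{8r}3+\frac12\Big)(6-l)\le\frac R3\max(6-l,0). \]

The unbounded face contributes at most $2R$. This is outweighed by the term
$(1+c)(1-2R)\le2-4R$. A bounded defect contributes at most $R$ if its
length is three, at most $R/3$ if its length is five, and at most $0$
otherwise. By Lemma~\ref{lem:odd}, each bounded defect contributes at most
$4R/\sqrt3$ times its area. The same is true of each tile, through the term
$A$. All bounded faces lie in the disc, so \eqref{eq:charge} gives
\[ n-R\Delta\le\frac{4R}{\sqrt3}\,\pi r^2<8Rr^2 . \]
This is the upper bound.

For the lower bound we use a flattened grid, as in \cite{GPST}. Let $k$ be
the largest integer less than $2r$, and let $j=\lceil n/k\rceil$. Let $Z$
have $j$ vertices and steps that alternate between $(\cos\theta,\sin\theta)$
and $(-\cos\theta,\sin\theta)$. Let $\Gamma$ be a horizontal path with $k$
vertices. The Grid Lemma applies with $\sigma=\frac12\sin\theta$.

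The graph $Z+\Gamma$ has width less than $k$, and its height tends to $0$
with $\theta$. Since $k<2r$, it fits into the disc for small $\theta>0$.
Delete $jk-n$ vertices from the top row, starting at one end. Each has
degree at most two when it is deleted. The remaining graph has $n$ vertices
and deficit at most $j+k\le n/(2r-1)+1+2r$.
\end{proof}

For triangle-free graphs no disc is given. The length of the outer boundary
takes the place of its radius.

\begin{theorem}\label{thm:upper}
For all $n\ge1$ we have $e(n)\le2n-\frac67\sqrt n$.
\end{theorem}

\begin{proof}
The deficit is additive over components and the square root is subadditive.
A single vertex has deficit $2$. So we may assume that $G$ is triangle-free,
connected, and has an edge. Every bounded defect then has length at least
five. Let $b$ be the length of the unbounded face, and put
\[ p=\sum_{f\text{ a bounded defect}}(|f|-4),\qquad D=b+p. \]
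Since $|f|-2\le3(|f|-4)$ for $|f|\ge5$, formula \eqref{eq:euler} gives
\begin{equation}\label{eq:D}
\Delta=2+\frac D2,\qquad n\le1+F+\frac{3D}2 .
\end{equation}

Let $B(u)$ be the total weight of the boundary walk of the unbounded face.
Let $P(u)$ be the total weight of the boundary walks of the bounded defects.
Then $E\le B+P$. The outer walk is closed and visits the extreme points of
$G$ in the directions $\pm u$, so the Inversion Lemma applies with $w=B/2$.
The function $L(B+P-L)$ is increasing for $L\le B/2$. Hence, for all but
finitely many $u$,
\[ 2X\le\frac{B^2}4+\frac{BP}2 . \]
By \eqref{eq:kernel} we have $\avg B^2\le b^2/2$.

To estimate $\avg(BP)$, fix an edge $s$ of the outer walk and a bounded
defect $f$. We claim that
\begin{equation}\label{eq:face}
\sum_{s'\text{ in the walk of }f}\avg\big(|s|_u|s'|_u\big)
\le\Big(2+\frac1\pi\Big)(|f|-4).
\end{equation}
If $|f|\ge6$, the left side is at most $|f|/2\le\frac32(|f|-4)$. If
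$|f|=5$, project the five steps of the walk to the direction of $s$. The
signed projections add up to zero, and one of the two signs occurs at most
twice. So their absolute values add up to at most $4$. By
\eqref{eq:kernel} the left side of \eqref{eq:face} is at most
$5/\pi+2\lambda=2+1/\pi$. This proves the claim, and with it
$\avg(BP)\le(2+1/\pi)bp$.

The convex hull of $G$ has perimeter at most $b$. So $A\le b^2/(4\pi)$ by
the isoperimetric inequality. The Averaging Lemma now yields
\begin{align*}
F&\le\Big(\frac18+\frac\lambda{4\pi}\Big)b^2+\Big(1+\frac1{2\pi}\Big)bp\\
 &\le0.16\,b^2+1.16\,bp\;=\;1.16\,bD-b^2\;\le\;(0.58\,D)^2 .
\end{align*}
Together with \eqref{eq:D} this gives
\[ n\le1+1.5\,D+(0.58\,D)^2\le0.58^2(D+4)^2=(1.16\,\Delta)^2 . \]
Since $1.16<7/6$, we obtain $\Delta\ge\frac67\sqrt n$.
\end{proof}

This proof shows where a better example may be found. A pentagon can absorb
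four almost horizontal worm ends and pass on only one vertical edge. We
place such pentagons along two sides of a grid.

\begin{theorem}\label{thm:lower}
For all $n\ge1000$ we have $e(n)\ge2n-\sqrt{10n/7}-9$. In particular,
$e(n)$ is not $2n-(\sqrt2+o(1))\sqrt n$.
\end{theorem}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1.6]
\foreach \j in {0,...,3}{
 \draw[shift={(\j,0)}] (0,0)--(.986,.167)--(1.929,.5)--(.986,.833)--(0,1)
   --(.986,1.167)--(1.929,1.5)--(.986,1.833)--(0,2)--(.986,2.167)
   --(1.929,2.5);}
\foreach \x/\y in {0/0,.986/.167,1.929/.5,.986/.833,0/1,.986/1.167,
   1.929/1.5,.986/1.833,0/2,.986/2.167,1.929/2.5}
 {\draw (\x,\y)--++(3,0);}
\draw[very thick] (0,0)--(0,2) (4.929,.5)--(4.929,2.5);
\draw[dashed] (0,0) to[bend left=25] (0,2);
\draw[dashed] (4.929,.5) to[bend right=25] (4.929,2.5);
\draw[dashed] (1.929,2.5) to[bend left=15] (4.929,2.5);
\node[below] at (0,0) {$a_0$};
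\node[above] at (0,2) {$a_t$};
\node[above left] at (1.929,2.5) {$b_t$};
\node[below] at (1.5,0) {$a_0+\Gamma$};
\end{tikzpicture}
\end{center}
\caption{A short piece of the construction, before the perturbation. The
thick edges close the notches of the grid to pentagons. Three thin tiled
polygons are attached at the dashed positions.}
\label{fig:construction}
\end{figure}

\begin{proof}
We use one standard operation. Suppose that a path consists of $q$ unit
steps lying in an open half-plane, and turns strictly in the same sense at
every inner vertex. It is then half of the boundary of a convex centrally
symmetric polygon. Reverse the order of its steps by $\binom q2$ exchanges
of consecutive steps. Each exchange adds a rhombus and one new vertex of
degree two, and the rhombi tile the polygon. We call this \emph{filling}
the path. It adds $\binom q2$ vertices and does not change the deficit.

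Fix an integer $t\ge8$. Consider the unit vectors
\[ v=\tfrac16(\sqrt{35},1),\qquad v'=\tfrac16(\sqrt{32},2), \]
and write $v+v'=(d,\frac12)$. Choose a path $a_0,\dots,a_t$ of unit steps
that turns left at every inner vertex, with $a_i$ very close to $(0,i)$.
Choose a path $b_0,\dots,b_t$ of unit steps that turns right at every inner
vertex, with $b_i$ very close to $(d,i+\frac12)$.

Addition of two unit vectors is a local diffeomorphism at every
non-parallel pair. Hence $a_i$ can be joined to $b_i$ by two unit steps
close to $v$ and $v'$. Likewise $b_i$ can be joined to $a_{i+1}$ by two
unit steps close to the mirror images of $v'$ and $v$ in the vertical axis.
This gives a zigzag path $Z$ through $a_0,b_0,a_1,\dots,a_t,b_t$. It has
$4t+3$ vertices, and all its steps are steep.

Let $\Gamma$ be a path of $3t$ shallow unit steps from the origin to a point
$h$, turning left at every inner vertex. The graph $G_t$ is obtained as
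follows (see Figure~\ref{fig:construction}).
\begin{enumerate}
\item Start with the grid $Z+\Gamma$.
\item Add the $t$ edges of the path $a_0,\dots,a_t$ and the $t$ edges of
the path $b_0+h,\dots,b_t+h$.
\item Fill these two paths and the path $b_t+\Gamma$.
\end{enumerate}

We check that no edges cross. Extend $Z$ by two vertical rays to a curve
$\widetilde Z$, all of whose chords are steep up to sign. The translate of
$\widetilde Z$ by a shallow vector lies strictly to the right of
$\widetilde Z$. So the grid lies between $\widetilde Z$ and
$\widetilde Z+h$.

The path $a_0,\dots,a_t$ lies to the left of $Z$ and meets it only at the
points $a_i$. It turns left, so its filling lies to its left, within the
same range of heights. In the same way, the path $b_0+h,\dots,b_t+h$ and
its filling lie to the right of $Z+h$.

Finally consider a point of the filling of $b_t+\Gamma$, other than $b_t$
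and $b_t+h$. It is $b_t$ plus a shallow vector, and also $b_t+h$ minus a
shallow vector. So it lies strictly between $\widetilde Z$ and
$\widetilde Z+h$. Extend $b_t+\Gamma$ by two horizontal rays. The filling
lies on the upper side of this curve. The grid lies on the lower side,
since its points arise from those of $b_t+\Gamma$ by subtracting steep
vectors. Thus $G_t$ is a matchstick graph.

If the perturbation is small enough, every edge is within $20^\circ$ of the
horizontal or within $1^\circ$ of the vertical. No two such edges make an
angle of $60^\circ$, so $G_t$ is triangle-free. Its number of vertices is
\[ n_t=(4t+3)(3t+1)+\binom{3t}2+2\binom t2=\frac{35t^2+21t+6}2 . \]
The grid has deficit $7t+4$, step (2) lowers the deficit by $2t$, and step
(3) preserves it. So $G_t$ has deficit $5t+4$.

Let $n\ge1000>n_7$, and choose $t\ge8$ with $n_{t-1}<n\le n_t$. Then
$n_t-n<35t-7\le\binom{3t}2$. Omit the last $n_t-n$ exchanges in the filling
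of $b_t+\Gamma$. This leaves a triangle-free matchstick graph with $n$
vertices and deficit $5t+4$. From $n>\frac{35}2(t-1)^2$ we get
$5(t-1)<\sqrt{10n/7}$, so the deficit is less than $\sqrt{10n/7}+9$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:disc} is uniform in $n$ and $r$. It therefore also tells
us how large a dense graph in a given disc can be. A matchstick graph of
average degree at least four in a disc of radius $r\ge1$ has at most
$8r^2(8r+2)$ vertices. This applies in particular to $4$-regular matchstick
graphs.

For average degree four the order $r^3$ is attained. Let $r$ be large and
$q=\lfloor r/3\rfloor$. A hexagonal piece of the triangular lattice with
side $q$ has deficit $-(3q^2-3q-2)$, and it fits into the upper half of the
disc. Beside it, along the horizontal diameter, place a flattened grid with
$\lfloor r^3/2\rfloor$ vertices. That grid has deficit $r^2/4+O(r)$, so the
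union has negative deficit.

The proof of the Inversion Lemma does not use the lengths of the edges. It
holds for any finite packing of parallelograms, if every side that is not a
full side of a second parallelogram is counted as an end. The inequality is
asymptotically sharp. For the filling of a path of $q$ almost horizontal
unit steps, $X$ is close to $\binom q2$, $E$ is close to $2q$, and $L$ is
close to $q$.

We have found the order of $\varepsilon(r)$ but not its asymptotic value.
The two bounds in Theorem~\ref{thm:disc} differ by a factor of about four.
Likewise the exact constant for triangle-free graphs remains open, and we
have not shown that $(2n-e(n))/\sqrt n$ converges. We see no reason to
expect either $6/7$ or $\sqrt{10/7}$ to be optimal. The upper bound allows
every end on a defect to belong to a worm that crosses the whole graph,
while in the graphs $G_t$ only four of the five ends on each pentagon do so.

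\end{document}
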